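\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{open}{Open Problem}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\square$\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Deep Flats from Helly's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bern and Eppstein showed that any $n$ points in $\R^d$ admit a $k$-flat
whose regression depth is at least $n/R(d,k)$, for a constant $R(d,k)$.
We prove this in a few lines from Helly's theorem: with suitable weights,
the least squares flat is deep. The proof needs no topology and no general
position, and gives $R(d,k)\le (k+1)(d-k)+\binom{k+2}{2}$. A second short
proof, from Brouwer's theorem, recovers the best known bound
$R(d,k)\le(k+1)(d-k)+1$.
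\end{abstract}

\section{Introduction}

In multivariate regression each data point has $k$ independent and $d-k$
dependent coordinates, and a fit to the data is a $k$-flat in $\R^d$.
Least squares selects a fit that is easy to compute, but one stray point
can move it arbitrarily far. {\em Regression depth}, defined for
hyperplanes by Rousseeuw and Hubert~\cite{RH} and for all flats by Bern and
Eppstein~\cite{BE}, instead rates a fit by how many points must be
discarded before it can be turned to vertical unobstructed. The main
theorem of~\cite{BE} says that some $k$-flat always has depth at least
$\lceil n/R(d,k)\rceil$, where $R(d,k)$ does not depend on the data or on
the number $n$ of points.

This paper gives a short proof of that theorem. A least squares fit sees
the data only through the averages of a fixed list of monomials. Helly's
theorem provides values for these averages that can be realized by
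weighting the points, whichever small fraction of them is discarded. So a
single flat is a weighted least squares fit to every large subset of the
data. Such a flat is deep, because a least squares fit is always obstructed
by one of the points it fits.

After discussing earlier proofs (Section~\ref{prev}) and putting the
definition of depth into coordinates (Section~\ref{defs}), we prove one
lemma (Section~\ref{lift}) and deduce the theorem (Section~\ref{deep}).
The proof is complete at that point. We then lower the constant by an
independent argument (Section~\ref{tight}), and apply the lemma to Tverberg
partitions (Section~\ref{tver}) and to algorithms (Section~\ref{alg}).

\section{Previous Work}\label{prev}

For $k=0$ the theorem is Rado's center point theorem~\cite{Rado}. For
$k=d-1$, Amenta, Bern, Eppstein, and Teng~\cite{ABET} obtained the optimal
constant $d+1$; Schnider and Sober\'on~\cite{SS} give several more proofs
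of this case.

We know of three proofs for general $k$. Bern and Eppstein~\cite{BE}
combine a geometric partition theorem with the Alon--Kalai $(p,q)$-theorem
to find $k+1$ large subsets that no vertical hyperplane can cut
simultaneously, and then apply the center transversal theorem (or, with
some loss, take a center point of each subset). They conjectured that the
best constant is $(k+1)(d-k)+1$. That this constant suffices follows from
Mizera's general theory of depth~\cite{Miz}, which rests on degree theory
for set-valued maps. It also follows from the projective center point
theorem of Karasev and Matschke~\cite{KM}. They map each weighting of the
data to a regularized least squares flat, apply Karasev's topological
center point theorem~\cite{Kar} to this nonlinear map, and pass to a limit
in a Grassmannian.

Our first proof shares the use of weighted least squares with~\cite{KM}.
It is closest to recent work of Lopez and Sober\'on~\cite{LS}, who lift
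hyperplanes quadratically in order to transfer Tverberg theorems with
tolerance from points to arrangements. Up to duality and scaling, the case
$k=d-1$ of our Lemma~\ref{moments} is theirs. They do not consider flats of
lower dimension. What we add is that the lifting works for every $k$, and
that together with Rado's argument it replaces all of the machinery above.

Our second proof views depth as resistance to being outvoted by the data
points, much as Mizera does. Its fixed point step is the standard proof, in
the manner of Browder~\cite{Bro} and Schofield~\cite{Sch}, of Greenberg's
theorem on supermajority voting~\cite{Gre}. Our part is the reduction to
that setting, and we give the whole argument.

\section{Definitions}\label{defs}

Fix $0\le k<d$ and put $m=d-k$. The data are $n\ge1$ points
$p_i=(x_i,y_i)\in\R^k\times\R^m$; repetitions are allowed. Let $V$ be the
$(m-1)$-flat at infinity formed by the directions of $\{0\}\times\R^m$. Two
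distinct hyperplanes divide projective space into two closed regions,
called {\em double wedges}.

\begin{defn}[\cite{BE}]
The {\bf regression depth} of a $k$-flat $F$ is the smallest number of data
points in a double wedge bounded by a hyperplane through $F$ and a
hyperplane through $V$.
\end{defn}

All the flats we construct are nonvertical, that is, graphs of affine maps
$f:\R^k\to\R^m$, and we identify such a flat with its map. A hyperplane
through $f$ has an equation $u\cdot(y-f(x))=0$ with $0\ne u\in\R^m$. A
hyperplane through $V$ has an equation $g(x)=0$, where $g$ is a nonzero
affine function on $\R^k$; a constant $g$ represents the hyperplane at
infinity. The two double wedges they bound are given by $q\ge0$ and
$q\le0$, where
\begin{equation}\label{wedge}
q(x,y)=g(x)\;u\cdot\bigl(y-f(x)\bigr).
\end{equation}
Negating $u$ exchanges the two. Thus {\em the depth of $f$ is the minimum,
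over $u$ and $g$, of the number of $i$ with $q(p_i)\ge0$.}

Write $e_i(f)=\|y_i-f(x_i)\|^2$ for the squared error of $f$ at $p_i$, and
$gu$ for the affine map $x\mapsto g(x)u$. Expanding the square gives
\begin{equation}\label{square}
e_i(f+t\,gu)=e_i(f)-2t\,q(p_i)+t^2g(x_i)^2\|u\|^2 .
\end{equation}

\section{Lifting to Moments}\label{lift}

For $x=(\xi_1,\dots,\xi_k)$ and $y=(\eta_1,\dots,\eta_m)$, let $\Phi(x,y)$
be the vector of all monomials of the forms
$$\xi_a,\qquad \xi_a\xi_b\ \ (a\le b),\qquad \eta_j,\qquad \xi_a\eta_j .$$
There are $k+\binom{k+1}{2}+m+km=M-1$ of these, where
$$M=(k+1)(d-k)+\binom{k+2}{2}.$$
Every polynomial $q$ of the form~(\ref{wedge}) is a linear combination of
these monomials and a constant. In other words, $q=\ell\circ\Phi$ for an
affine function $\ell$ on $\R^{M-1}$. For $S\subseteq[n]=\{1,\dots,n\}$,
put $C(S)=\conv\{\Phi(p_i):i\in S\}$.

\begin{lemma}\label{moments}
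For each $c\in C([n])$ there is a flat $f$ with the following property: if
$c\in C(S)$, then for every $u$ and $g$ some $i\in S$ has $q(p_i)\ge0$.
\end{lemma}

\begin{proof}
Write $c$ as a convex combination $\sum_i w_i\Phi(p_i)$, and let $f$ be an
affine map minimizing $\sum_i w_ie_i(f)$. (A minimizer exists, since least
squares is orthogonal projection onto a subspace.) Given $u$ and $g$,
minimality and~(\ref{square}) imply $\sum_i w_iq(p_i)=0$. With
$q=\ell\circ\Phi$, this says that $\ell(c)=0$. So if $c\in C(S)$, the
affine function $\ell$ cannot be negative at all the points $\Phi(p_i)$
with $i\in S$.
\end{proof}

\section{Deep $k$-Flats}\label{deep}

Helly's theorem states that finitely many convex sets in $\R^D$ have a
common point whenever every $D+1$ or fewer of them do.

\begin{theorem}\label{main}
Let $0\le k<d$. For any $n$ points with $k$ independent and $d-k$ dependent
coordinates, some nonvertical $k$-flat has regression depth at least
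$\lceil n/M\rceil$, where $M=(k+1)(d-k)+\binom{k+2}{2}$.
\end{theorem}

\begin{proof}
Call $S\subseteq[n]$ {\em large} if it omits fewer than $n/M$ indices. Any
$M$ or fewer large sets share an index, so by Helly's theorem in $\R^{M-1}$
some point $c$ belongs to $C(S)$ for every large $S$, including $S=[n]$.
Let $f$ be the flat that Lemma~\ref{moments} gives for $c$. For any $u$ and
$g$, the lemma shows that $\{i:q(p_i)<0\}$ is not large. Hence
$q(p_i)\ge0$ for at least $\lceil n/M\rceil$ indices~$i$.
\end{proof}

This is the theorem of Bern and Eppstein, with $R(d,k)=M$. For example, to
fit a line in the plane, take a center point $(c_1,c_2,c_3,c_4)$ of the
lifted points $(x_i,x_i^2,y_i,x_iy_i)$. If $c_2\ne c_1^2$, the construction
yields the line through $(c_1,c_3)$ of slope $(c_4-c_1c_3)/(c_2-c_1^2)$,
and this line has depth at least $n/5$.

\section{A Tighter Bound}\label{tight}

The affine maps $\R^k\to\R^m$ form a vector space of dimension
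$N=(k+1)(d-k)$. By working in this space rather than the lifted one, we can
replace $M$ by $N+1$. We use three classical facts.
\begin{itemize}
\item Every nonempty polyhedron is the sum of a convex polytope and a
convex cone (Minkowski--Weyl).
\item Every point in the convex hull of a subset of $\R^N$ is a convex
combination of at most $N+1$ of its points (Carath\'eodory).
\item Every continuous map from a nonempty compact convex subset of $\R^N$
to itself has a fixed point (Brouwer).
\end{itemize}

\begin{lemma}\label{compact}
There is a convex polytope $K$ of affine maps such that, for every affine
map $f$, some $h\in K$ has $e_i(h)\le e_i(f)$ for all $i$.
\end{lemma}

\begin{proof}
The $nm$ coordinates of the residuals $y_i-f(x_i)$ are affine functions of
$f$. Requiring each of them to be nonnegative or to be nonpositive, in all
possible ways, covers the space of maps by finitely many polyhedra. Write
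each nonempty one as a polytope plus a cone, and let $K$ be the convex hull
of these polytopes. Any $f$ then lies on a ray that starts at some $h\in K$
and stays in one polyhedron. An affine function that does not change sign
on a ray has its smallest absolute value at the start of the ray. So each
residual coordinate is at most as large in absolute value at $h$ as at $f$.
\end{proof}

\begin{theorem}\label{sharp}
In the setting of Theorem~\ref{main}, some nonvertical $k$-flat has
regression depth at least $\lceil n/((k+1)(d-k)+1)\rceil$.
\end{theorem}

\begin{proof}
Say that $h$ {\em beats} $f$ if fewer than $n/(N+1)$ indices have
$e_i(h)\ge e_i(f)$. Suppose that every $f\in K$ has depth less than
$n/(N+1)$. Given $f\in K$, choose $u$ and $g$ attaining its depth.
By~(\ref{square}), $f+t\,gu$ beats $f$ for small $t<0$, and so by
Lemma~\ref{compact} some member of $K$ beats $f$.

The sets $U_h=\{f\in K: h\mbox{ beats }f\}$, for $h\in K$, therefore form
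an open cover of $K$. Take a finite subcover $U_{h_1},\dots,U_{h_s}$ and a
partition of unity $\lambda_1,\dots,\lambda_s$ subordinate to it. By
Brouwer's theorem, the map $f\mapsto\sum_j\lambda_j(f)h_j$ has a fixed
point $f\in K$. This $f$ is a convex combination of maps that beat it, and
by Carath\'eodory's theorem $N+1$ or fewer of them suffice. Each of these
fails to improve on $f$ at fewer than $n/(N+1)$ indices, so at some index
$i$ they all have $e_i(h_j)<e_i(f)$. This contradicts the convexity
of~$e_i$.
\end{proof}

The constant here is the one conjectured in~\cite{BE} and obtained
in~\cite{Miz,KM}. It is optimal for $k=0$, for $k=d-1$, and for lines in
$\R^3$~\cite{BE}; we do not address its optimality in other cases. Unlike
the flat of~\cite{KM}, ours is nonvertical even for degenerate data.

\begin{open}
Can Theorem~\ref{sharp} be proved for all $k$ without topology?
\end{open}

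\section{Tverberg Partitions}\label{tver}

Bern and Eppstein also proved a partition version of their theorem, again
using their $k+1$ subsets. It too follows from Lemma~\ref{moments}. We need
Tverberg's theorem~\cite{Tve}: any $n$ points in $\R^D$ can be divided into
$\lceil n/(D+1)\rceil$ parts whose convex hulls have a common point.

\begin{theorem}
In the setting of Theorem~\ref{main}, the points can be divided into
$\lceil n/M\rceil$ parts so that one nonvertical $k$-flat has nonzero
regression depth with respect to every part.
\end{theorem}

\begin{proof}
Apply Tverberg's theorem to the points $\Phi(p_i)\in\R^{M-1}$, and apply
Lemma~\ref{moments} to a common point $c$ of the convex hulls.
\end{proof}

For $k=d-1$ this is implicit in~\cite{LS}. When the number of parts is a
prime power, Karasev and Matschke~\cite{KM} achieve $N+1$ in place of $M$,
with a possibly vertical flat.

\begin{open}
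Can $M$ be replaced by $N+1$ for every $k$ and every number of parts?
\end{open}

\section{Algorithmic Consequences}\label{alg}

The flat of Lemma~\ref{moments} can be computed from $c$ without finding
the weights. The proof uses only the equations $\ell(c)=0$, and shows that
they have a solution. Since $q$ is bilinear in $g$ and $u$, they reduce to
$N$ linear equations in the $N$ coefficients of $f$, whose entries are read
off from $c$. If every closed halfspace containing $c$ contains at least
$r\ge1$ lifted points, then $c\in C([n])$, and any solution $f$ has
$q(p_i)=\ell(\Phi(p_i))\ge0$ for at least $r$ indices, whatever $u$ and $g$
are. So any algorithm for exact or approximate center points in $\R^{M-1}$,
followed by the solution of one linear system, finds a $k$-flat with the
same guarantee on its depth.

\end{document}
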